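\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{{\rm E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FP}{{\rm FP}}
\newcommand{\SP}{\#{\rm P}}
\newcommand{\one}{\mathbf{1}}

\title{The Gaussian copula is the only smooth mixing spatial copula\\ with a tractable likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reflection asymmetric random fields built from a correlation function, such as the chi-squared and Clayton random fields, have no known likelihood formula that can be evaluated at many sites. We prove that a better construction cannot remove this obstacle. We consider all families of copulas that are indexed by correlation matrices, are closed under margins and have continuous densities. Assuming $\FP\ne\SP$, we show that if such a family inherits mean-square differentiability and its likelihood can be computed in polynomial time, then it is a mixture of monotonically transformed Gaussian random fields. If it is also mixing, it is a Gaussian copula.

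Thus asymmetry, mixing, smoothness and tractability cannot hold together. We show that any three of them can. In particular, we construct a mixing spatial copula with a nugget effect and unequal tail orders whose full likelihood is a Gaussian likelihood with a data-dependent nugget.
\end{abstract}

\section{Introduction}

Environmental variables are usually recorded once, at irregular locations, and are seldom Gaussian. The standard way to give them arbitrary marginal distributions is the Gaussian copula \cite{Bardossy,Masarotto}. It accepts any correlation function, it inherits the smoothness and mixing of the underlying Gaussian field, and its likelihood needs one matrix factorization. Its weakness is reflection symmetry, which forces high and low values to cluster in the same way.

Many alternatives have been proposed; see \cite{BK} for a recent review. Factor copulas \cite{KHG} can be asymmetric and have simple densities, but they rest on a variable shared by all sites, whose law cannot be learned from one realization. The chi-squared copula \cite{Bardossy,Quessy} avoids this, but its likelihood at $n$ sites is a sum of $2^n$ terms. Bevilacqua, Alvarado and Caama\~no-Carrillo \cite{BAC} introduced the Clayton random field, which allows asymmetry in either direction and can be fitted to one realization. They use pairwise likelihood, and they name the lack of usable multivariate distributions as the limitation of their model. The same difficulty is reported for related models in \cite{Krupskii}.

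These attempts raise an evident question. Is there an asymmetric spatial copula that keeps the other advantages of the Gaussian one? This is the spatial form of Joe's problem of finding families that combine closure under margins, flexible dependence and computable densities \cite[Section 4.1]{Joe}.

In this paper we answer the question. We do not assume that the copula is built from Gaussian fields, or in any other particular way. Under the standard conjecture $\FP\neq\SP$, which follows from ${\rm P}\ne{\rm NP}$, we prove that a smooth spatial copula with a tractable likelihood is a mixture of monotonically transformed Gaussian fields, and that a mixing one is Gaussian (Theorem~\ref{main}). We then show that smoothness cannot be omitted. Once a nugget effect is accepted, there is an asymmetric mixing copula whose likelihood and predictive distributions are given by kriging formulas (Theorem~\ref{stop}).

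The proof has three parts. First, every spatial copula has a latent Gaussian representation. This preliminary result is an analogue for distributions of Schoenberg's theorem \cite{Schoenberg}, and is close to Kallenberg's representation of rotatable functionals \cite{Kallenberg}. We derive it from the description of limits of Gaussian polynomials in \cite{HMP,Jones}. Second, tractability forces the latent vector to be conditionally Gaussian given the observation. Here we use polynomial interpolation, as in Valiant's work \cite{Valiant} and in the dichotomy theorems for Holant problems \cite{CGW}, together with reflection positivity \cite{FILS}. Those dichotomies concern given tensors on finite domains. Our tensors are unknown, random and possibly infinite-dimensional, and can be reached only through approximate values of a density. Third, a Sobolev function on Gaussian space whose level sets carry Gaussian conditional laws is a monotone function of one linear form. To our knowledge, the last two parts, the resulting characterization and the copula of Theorem~\ref{stop} are new.

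Section~\ref{s2} defines spatial copulas and gives their representation. Section~\ref{s3} contains the characterization, and Section~\ref{s4} applies it to existing models. Section~\ref{s5} presents the new copula, and Section~\ref{s6} discusses the scope of the results. The proofs are collected in the Appendix.

\section{Spatial copulas and their latent Gaussian fields}\label{s2}

Throughout, $\Phi$ and $\phi$ are the standard Gaussian cdf and pdf. A \emph{spatial copula} is a family $\{C_\Sigma\}$ of copulas, one for each positive definite correlation matrix $\Sigma$ of each size $n$, such that:
\begin{enumerate}
\item[(i)] if $(U_1,\ldots,U_n)\sim C_\Sigma$ and $i_1,\ldots,i_k$ are distinct, then $(U_{i_1},\ldots,U_{i_k})$ has the copula indexed by the corresponding submatrix of $\Sigma$;
\item[(ii)] $C_\Sigma$ is weakly continuous in $\Sigma$ and has a continuous density $c_\Sigma$ on $(0,1)^n$.
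\end{enumerate}
By (i) and Kolmogorov's theorem, the family turns every strictly positive definite correlation function $\rho$ into a random field with uniform marginals. We call a spatial copula
\begin{itemize}
\item \emph{asymmetric} if, for some $\Sigma$, the vectors $(U_i)$ and $(1-U_i)$ have different laws;
\item \emph{mixing} if the blocks of $(U_i)$ are independent whenever $\Sigma$ is block diagonal;
\item \emph{smooth} if $\E(U_1-U_2)^2=O(1-\Sigma_{12})$ as $\Sigma_{12}\uparrow1$;
\item \emph{tractable} if some algorithm, given rational $\Sigma$ and $\mathbf u\in(0,1)^n$ and an integer $N$, returns a rational number within $2^{-N}$ of $c_\Sigma(\mathbf u)$, in time polynomial in $N$ and in the bit length of $(\Sigma,\mathbf u)$.
\end{itemize}
Mixing makes the stationary field mixing whenever $\rho(\mathbf h)\to0$ at infinity. Smoothness is necessary for the field to inherit a mean-square derivative from $\rho$. Tractability is what a usable closed form provides. Recall that $\FP$ is the class of functions computable in polynomial time and $\SP$ is the class of counting problems associated with NP.

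Let $\mathcal I=\N\times\N$, and give $a=(k,j)\in\mathcal I$ the \emph{grade} $k_a=k\ge1$. For a correlation matrix $\Sigma$, possibly singular, let $Z_i=(Z_{ia})_{a\in\mathcal I}$, $i=1,\ldots,n$, be centred Gaussian vectors with
\[
\E(Z_{ia}Z_{ja'})=\one\{a=a'\}\,\Sigma_{ij}^{k_a}.
\]
In spatial terms, these are countably many independent Gaussian fields for each of the correlations $\rho,\rho^2,\rho^3,\ldots$. Each $Z_i$ has the standard Gaussian law $\gamma$ on $\R^{\mathcal I}$.

\begin{theorem}\label{rep}
For every spatial copula there are a random element $\xi$ of a Borel space and a measurable function $f$ such that, for every $\Sigma$, $C_\Sigma$ is the law of
\begin{equation}\label{eq:rep}
U_i=f(\xi,Z_i,\varepsilon_i),\qquad i=1,\ldots,n.
\end{equation}
Here the $\varepsilon_i$ are i.i.d.\ uniform, and $\xi$, $(Z_i)$ and $(\varepsilon_i)$ are independent.
\end{theorem}

The three arguments of $f$ are a global factor, the latent fields and a nugget. We write $(U,Z)$ for $(U_1,Z_1)$.

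\section{Tractable spatial copulas}\label{s3}

The next theorem holds for every representation of the form \eqref{eq:rep}, so it can be applied directly to the definition of a model. Gaussian laws are allowed to be degenerate.

\begin{theorem}\label{hard}
Let a spatial copula be represented as in \eqref{eq:rep}. Then $U$ has a density given $\xi$. If the copula is tractable and $\FP\ne\SP$, then the conditional law of $Z$ given $(\xi,U)$ is almost surely Gaussian.
\end{theorem}

The condition is a natural one. When it holds, $\xi$ is constant and finitely many latent fields are used, $c_\Sigma$ is a Gaussian integral and can be expressed by a determinant and a quadratic form. The theorem says that no other mechanism gives an efficient formula.

\subsection{Smoothness and the characterization theorem}

Let $\mathbb D^{1,2}$ be the Gaussian Sobolev space of functions $f\in L^2(\gamma)$ with $\sum_a\|\partial_af\|_2^2<\infty$. For $e\in\ell^2(\mathcal I)$, write $\langle e,z\rangle=\sum_ae_az_a$, a series that converges $\gamma$-almost surely.

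\begin{theorem}\label{rigid}
Let $f\in\mathbb D^{1,2}$, and suppose that $f(Z)$ has a density. If the conditional law of $Z$ given $f(Z)$ is almost surely Gaussian, then $f(Z)=g(\langle e,Z\rangle)$ almost surely, for a unit vector $e$ and a strictly increasing function $g$.
\end{theorem}

These three theorems lead to our main result. We write $\psi[\Sigma]$ for the matrix with entries $\psi(\Sigma_{ij})$.

\begin{theorem}\label{main}
Assume $\FP\ne\SP$, and let $\{C_\Sigma\}$ be a smooth and tractable spatial copula.
\begin{enumerate}
\item[(i)] There are a random element $\xi$, strictly increasing functions $g_\xi$ and probability generating functions $\psi_\xi$ with $\psi_\xi(0)=0$ such that, for every $\Sigma$, $C_\Sigma$ is the law of
\[
(g_\xi(X_1),\ldots,g_\xi(X_n)),\qquad X\mid\xi\sim\mathcal N(0,\psi_\xi[\Sigma]).
\]
\item[(ii)] If the copula is also mixing, there is a nonrandom probability generating function $\psi$ such that $C_\Sigma$ is the Gaussian copula with correlation matrix $\psi[\Sigma]$.
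\end{enumerate}
\end{theorem}

The function $\psi$ only replaces one correlation function by another. Part (i) has a practical meaning even without mixing. In one realization $\xi$ is fixed, so the data are a realization of a monotonically transformed Gaussian field. In particular, $(U_i)$ and $(1-U_i)$ have the same distribution of ranks.

\section{Application to existing models}\label{s4}

In the following three models, $Z_1,Z_2,\ldots$ denote the grade-one latent coordinates at a single site. The Clayton random field \cite{BAC} with parameter $\nu\in\{1,2,\ldots\}$ and the chi-squared copula are given by
\[
U=\Big(\frac{Z_1^2+\cdots+Z_\nu^2}{Z_1^2+\cdots+Z_{\nu+2}^2}\Big)^{\nu/2}
\qquad\text{and}\qquad U=2\Phi(|Z_1|)-1 .
\]
The H\"usler--Reiss copula \cite{HR} with variogram $2(1-\rho)$ is given by $-1/\log U=\max_jR_je^{Z_j-1/2}$, where $\xi=(R_j)$ is a Poisson process on $(0,\infty)$ with intensity $r^{-2}dr$.

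\begin{corollary}\label{models}
If $\FP\ne\SP$, none of these copulas is tractable. For the Clayton random field this holds for every $\nu$, including the reflection symmetric case $\nu=2$.
\end{corollary}

Thus the limitation noted in \cite{BAC} does not come from the special functions that appear there, and no other formula will overcome it.

\section{An asymmetric spatial copula with a closed-form likelihood}\label{s5}

Theorem~\ref{hard} also indicates how to build tractable models: the observation should leave the latent variable Gaussian. This happens when a Brownian motion with Gaussian drift is observed at a stopping time, because a stopping rule does not change the likelihood function. That fact is classical, and underlies the first-passage models with normal drift of \cite{Whitmore}. We choose a rule whose outcome is a single real number.

Fix rational numbers $\lambda$ and $0<T_0<T_1$. Let $Z(\mathbf s)$ now be one standard Gaussian field with correlation $\rho$, and attach an independent standard Brownian motion $W$ to each site. At each site put
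\begin{equation}\label{eq:stop}
Y_t=tZ+W_t,\qquad \tau=T_1\wedge\inf\{t\ge T_0:Y_t\ge\lambda\},\qquad V=Y_\tau+T_1-\tau .
\end{equation}
The value $V=v$ determines $(Y_\tau,\tau)=(y(v),t(v))$. With $\Delta=T_1-T_0$,
\[
(y(v),t(v))=\begin{cases}(v,T_1),&v\le\lambda,\\ (\lambda,T_1+\lambda-v),&\lambda\le v\le\lambda+\Delta,\\ (v-\Delta,T_0),&v\ge\lambda+\Delta.\end{cases}
\]
Let $\Psi$ be the cdf of $V$. We call $U=\Psi(V)$ the \emph{stopped random field}. Below, $\phi_n(\cdot\,;S)$ is the $\mathcal N(0,S)$ density on $\R^n$.

\begin{theorem}\label{stop}
The stopped random field defines a mixing and tractable spatial copula with the following properties.
\begin{enumerate}
\item[(i)] Put $v_i=\Psi^{-1}(u_i)$, $t_i=t(v_i)$, $\zeta_i=y(v_i)/t_i$ and $D={\rm diag}(1/t_i)$. Then
\begin{equation}\label{eq:dens}
c_\Sigma(\mathbf u)=\frac{\phi_n(\zeta;\Sigma+D)}{\prod_{i=1}^n\phi_1(\zeta_i;1+1/t_i)} .
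\end{equation}
Given the data, $Z(\mathbf s_0)$ is Gaussian with mean $\sigma_0^\top(\Sigma+D)^{-1}\zeta$ and variance $1-\sigma_0^\top(\Sigma+D)^{-1}\sigma_0$, where $\sigma_0$ contains the correlations between $\mathbf s_0$ and the observed sites.
\item[(ii)] Write $(y,t)=(y(v),t(v))$. For $v\ge\lambda+\Delta$, $\Psi(v)=\Phi\{y/(T_0+T_0^2)^{1/2}\}$. For $v<\lambda+\Delta$,
\[
\Psi(v)=\Pr(Y_{T_0}<\lambda,\,Y_t\le y)-e^{2\lambda^2}\Pr\{Y_{T_0}>\lambda-2\lambda(1+T_0),\,Y_t\le y-2\lambda(1+t)\}.
\]
These are bivariate normal probabilities, since $Y$ is centred Gaussian with covariance $\min(t,t')+tt'$.
\item[(iii)] Put $\theta_j=T_j/(1+T_j)$. For two sites with correlation $\rho$, as $\epsilon\downarrow0$,
\[
\Pr\{\max(U_1,U_2)\le\epsilon\}=\epsilon^{2/(1+\theta_1\rho)+o(1)},\qquad
\Pr\{\min(U_1,U_2)>1-\epsilon\}=\epsilon^{2/(1+\theta_0\rho)+o(1)} .
\]
In particular, the copula is asymmetric.
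\end{enumerate}
\end{theorem}

The parameters $T_0$ and $T_1$ set the two tail orders separately. For $\rho>0$ low values are the more dependent, and $1-U$ gives the opposite asymmetry. The full likelihood needs one Cholesky factorization, and the predictive density at a new site is the ratio of two expressions \eqref{eq:dens}. The price is a nugget effect, due to $W$. We can now give the complete answer to the question in the Introduction.

\begin{corollary}\label{four}
If $\FP\ne\SP$, no spatial copula is asymmetric, mixing, smooth and tractable. For any three of these four properties, some spatial copula has all three.
\end{corollary}

\section{Concluding remarks}\label{s6}

An asymmetric model indexed by a correlation function must give up one of three things: the exact likelihood, as the Clayton random field does; mixing, as factor copulas do; or smoothness, as the stopped random field does.

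The hard instances are not extreme. The proof uses a constant data vector and, apart from one evaluation that provides a crude bound, matrices whose off-diagonal entries can be taken below $2^{-n}$. Such matrices arise from stationary isotropic correlations on $\R^d$, for any fixed $d$. Indeed, place the sites on a line so that their mutual distances are distinct integers between $n$ and a fixed power of $n$. Add to a Mat\'ern function a smooth radial bump at each distance, to obtain the prescribed value there. For large $n$ the result is still positive definite, because the bumps are exponentially small while the Mat\'ern spectral density decays only as a power.

Two limits of the results should be stated. First, they concern algorithms that accept an arbitrary correlation matrix, as the Gaussian formula does. Special structures, such as Markov processes on the line, can be easier, and we do not prove hardness for one fixed correlation function in the plane. Second, they concern evaluation to arbitrary precision. They rule out efficient closed forms, but not Monte Carlo or other approximations of moderate accuracy.

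\section*{Appendix}

For a finitely supported multi-index $m=(m_a)_{a\in\mathcal I}$, let $H_m(z)=\prod_aH_{m_a}(z_a)$ be the product of monic Hermite polynomials, so that $\|H_m\|_2^2=m!$. Its \emph{degree} is $\sum_am_a$ and its \emph{weight} is $|m|=\sum_ak_am_a$. Let $\Pi_q$ be the projection of $L^2(\gamma)$ onto weight $q$, and let $P_r=\sum_qr^q\Pi_q$ for $0<r<1$. This is the Markov operator that replaces $z_a$ by $r^{k_a}z_a$ plus independent Gaussian noise of variance $1-r^{2k_a}$. Hence, for bounded $G_i$ and any correlation matrix $\Sigma'$,
\begin{equation}\label{eq:OU}
\E_\Sigma\prod_iG_i(Z_i)=\E_{\Sigma'}\prod_i(P_rG_i)(Z_i)\qquad\text{if }\ \Sigma=r^2\Sigma'+(1-r^2)I .
\end{equation}
We use the same notation on $\R^d$, with all coordinates of grade one.

\subsection*{Proof of Theorem \ref{rep}}

In this proof $X_1,\ldots,X_n\in\R^d$ are such that the $d$ vectors $(X_{1l},\ldots,X_{nl})$ are independent $\mathcal N(0,\Sigma)$.

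\smallskip\noindent\emph{Step 1: limits of polynomials.} For each $\alpha$ in a countable set, let $(F_j^\alpha)_j$ be an $L^2$-bounded sequence in the Wiener chaos of order $k_\alpha$ over $\R^{d_j}$. We claim that there are a subsequence and functions $Q^\alpha\in\Pi_{k_\alpha}L^2(\gamma)$ such that $\|Q^\alpha\|_2=\lim_j\|F_j^\alpha\|_2$ and, for every $\Sigma$,
\begin{equation}\label{eq:poly}
(F_j^\alpha(X_i))_{\alpha,i}\longrightarrow(Q^\alpha(Z_i))_{\alpha,i}\quad\text{in law}.
\end{equation}
For $n=1$ this is the regularity lemma of Jones \cite{Jones}. We follow his argument and keep track of the correlated copies.

Fix a free ultrafilter. Let $\mathcal H_k$ be the Hilbert space of bounded sequences in the $k$th chaoses, modulo those that tend to zero along the ultrafilter. The Wick product, that is, the top chaos component of the ordinary product, is a bounded bilinear map $\mathcal H_k\times\mathcal H_l\to\mathcal H_{k+l}$. Call an element of $\mathcal H_k$, $k\geq1$, \emph{primitive} if it is orthogonal to all Wick products of two elements of lower positive order. By induction on $k$, Wick monomials in primitive elements span a dense subspace of $\mathcal H_k$. So the $F^\alpha$ lie in the closed span of the Wick monomials in countably many orthonormal primitive elements $p_a$. We index these by a subset of $\mathcal I$, so that $p_a$ has order $k_a$.

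View the symmetric coefficient tensor of $p_a$ as a matrix, through any nontrivial split of its indices. Primitivity says that the operator norm of this matrix tends to zero. Hence the nontrivial contractions of the tensor with itself tend to zero. Only countably many limits are involved, so we may pass to an ordinary subsequence along which all of them hold.

The fourth moment theorem \cite{NP,PT} states that a vector of elements of fixed chaoses is asymptotically Gaussian if its covariance matrix converges and these contractions vanish for each component. Therefore $(p_a(X_i))_{a,i}\to(Z_{ia})_{a,i}$ in law, and all moments converge by hypercontractivity. In particular, if $X_1$ and $X_2$ have correlation $\rho$, then
\[
\sum_l\rho^l\,\|\Pi_l\{H_m(p)\}\|_2^2=\E\{H_m(p(X_1))H_m(p(X_2))\}\longrightarrow m!\,\rho^{|m|}.
\]
So $H_m(p)$ is asymptotically equal to its top chaos component, which is the Wick monomial with exponent $m$. The $H_m(p)$ are also asymptotically orthogonal. Thus each $F^\alpha$ has an orthogonal expansion $\sum_{|m|=k_\alpha}c_m^\alpha H_m(p)$. Put $Q^\alpha=\sum_m c^\alpha_mH_m$. Truncating the sums gives \eqref{eq:poly}.

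\smallskip\noindent\emph{Step 2: limits of models.} Let $f_j:\R^{d_j}\to[0,1]$ be measurable. Apply Step 1 to the chaos components of the powers $f_j^l$, $l\ge0$. For each $l$ the limits sum to a function $Q_l\in L^2(\gamma)$. The components of $P_r(f_j^l)$ of order above $k$ have total norm at most $r^k$. Therefore the variables $P_r(f_j^l)(X_i)$ converge jointly in law to $P_rQ_l(Z_i)$.

Since $f_j^l(1-f_j)^k\ge0$, passing to the limit and then letting $r\uparrow1$ gives $\sum_h(-1)^h\binom khQ_{l+h}\ge0$. Also $Q_0=1$. By Hausdorff's moment theorem, $Q_l(z)=\int u^lK(z,du)$ for a Markov kernel $K$ from $\R^{\mathcal I}$ to $[0,1]$. Every positive definite $\Sigma$ has the form in \eqref{eq:OU} for some $r<1$. By bounded convergence, the mixed moments of $(f_j(X_i))_i$ tend to those of a vector drawn conditionally independently from the laws $K(Z_i,\cdot)$.

\smallskip\noindent\emph{Step 3: mixtures.} Partition the unit sphere of $\R^d$ into finitely many cells of diameter at most $1/d$. In a larger Euclidean space, choose linearly independent unit vectors $v_l$, with $v_l$ within $2/d$ of each point of the $l$th cell. Draw $(V_l)$ from the copula indexed by their Gram matrix, and put $f_d(x)=V_l$ when $x/|x|$ lies in the $l$th cell. As $d\to\infty$, the $X_i$ fall in distinct cells with probability tending to one, and the Gram matrix of the selected vectors tends to $\Sigma$ in probability. By consistency and weak continuity, the law of $(f_d(X_i))_i$ tends to $C_\Sigma$.

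Consider the product, over all rational positive definite $\Sigma$, of the spaces of probability measures on $[0,1]^n$. It is compact and metrizable. Let $\mathcal K$ be the closure of the set of points generated by deterministic functions $\R^d\to[0,1]$, $d\ge1$. Each random function $f_d$ defines a probability measure on $\mathcal K$, and any weak limit point $\pi$ of these measures has barycentre $\{C_\Sigma\}$.

By Step 2, every point of $\mathcal K$ is generated by a kernel. Kernels form a Polish space under convergence in $\gamma$-measure, and the generated point depends continuously on the kernel. The Jankov--von Neumann selection theorem therefore lifts $\pi$ to a random kernel $\xi$. Sampling from it by means of the $\varepsilon_i$ gives \eqref{eq:rep} for rational $\Sigma$. Both sides are weakly continuous in $\Sigma$; for the right side, approximate bounded functions in $L^1(\gamma)$ by continuous cylindrical ones. \qed

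\subsection*{Proof of Theorem \ref{hard}}

Counting the independent sets of a graph is $\SP$-complete \cite{PB}. We show that if the conditional law is not almost surely Gaussian, an algorithm for $c_\Sigma$ solves this problem in polynomial time.

\smallskip\noindent\emph{Step 1: the density at a constant vector.} For bounded $\chi$, let $K\chi(\xi,z)=\E\{\chi(U)\mid\xi,Z=z\}$. Let $\chi_{u,\delta}$ be the uniform density on $[u-\delta,u+\delta]$, and let $J_n$ be the correlation matrix with all off-diagonal entries $1/4$. By \eqref{eq:OU} and the continuity of the density,
\[
\E\prod_{i=1}^n(P_{1/2}K\chi_{u,\delta_i})(\xi,Z)\longrightarrow c_{J_n}(u,\ldots,u)\qquad\text{as }\delta_1,\ldots,\delta_n\to0 .
\]
Expanding even powers of differences shows that $P_{1/2}K\chi_{u,\delta}$ converges in every $L^n$, $n<\infty$, to some $G_u(\xi,z)\ge0$. By \eqref{eq:OU} and H\"older's inequality, for every correlation matrix $\Sigma'$,
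\begin{equation}\label{eq:diag}
c_{(\Sigma'+3I)/4}(u,\ldots,u)=\E_{\Sigma'}\prod_iG_u(\xi,Z_i).
\end{equation}
In the same way, $\E(G_uG_v)=c_{J_2}(u,v)$, and $\E(G_u\,P_{1/2}K\chi)=\int\chi(v)c_{J_2}(u,v)\,dv$ for $\chi$ with compact support in $(0,1)$. Hence $u\mapsto G_u$ is continuous in $L^2$, and expanding the squared norm of the difference gives $\int\chi(u)G_u\,du=P_{1/2}K\chi$.

Let $b_m(\xi,u)$ be a jointly measurable version of $\int G_uH_m\,d\gamma$. Taking Hermite coefficients in the last identity shows that $b_0(\xi,\cdot)$ is a density of $U$ given $\xi$, which is the first assertion. It also shows that, almost everywhere,
\[
b_m(\xi,u)=2^{-|m|}\,b_0(\xi,u)\,\E\{H_m(Z)\mid\xi,U=u\}.
\]
If $b_0=0$, then $G_u(\xi,\cdot)=0$ because $G_u\geq0$, and all the $b_m$ vanish.

\smallskip\noindent\emph{Step 2: a nonzero cubic tensor.} Introduce formal variables $t=(t_a)$, and put
\[
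F(t)=\sum_mb_mt^m/m!,\qquad L(t)=\log\{F(t)/b_0\}\quad\text{on }\{b_0>0\}.
\]
Since $\sum_mH_m(z)t^m/m!=\exp(\langle t,z\rangle-|t|^2/2)$, the coefficients of $L$ of degree at least three are nonzero multiples of the conditional cumulants of $Z$. If they all vanish, the conditional law is Gaussian, because Gaussian laws are determined by their moments.

Suppose that this fails with positive probability. Each coefficient of $L$, multiplied by a power of $b_0$, is a homogeneous polynomial in finitely many $b_m$, and so is continuous in probability as a function of $u$. Thus there is a \emph{rational} $u$ such that, with positive probability, $b_0>0$ and $L$ contains a monomial of degree at least three. We fix this $u$.

Let $\cP_q$ be the Hilbert space of series $\sum_{|m|=q}c_mt^m$ with squared norm $\sum_m m!\,c_m^2$. We use the same inner product for series in several sets of variables. Multiplication $\cP_q\times\cP_{q'}\to\cP_{q+q'}$ is bounded, so the weight-$q$ parts of $F$ and $L$ belong to $\cP_q$. For three sets of variables, write
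\[
L(t^1+t^2+t^3)=\sum_{\mathbf q\in\{0,1,\ldots\}^3}L_{\mathbf q}(t^1,t^2,t^3),\qquad L_{\mathbf q}\in\cP_{q_1}\otimes\cP_{q_2}\otimes\cP_{q_3}.
\]
A monomial of degree at least three can be split into three nonconstant factors. So there is $\boldsymbol\ell=(\ell_1,\ell_2,\ell_3)$, with all $\ell_h\ge1$, such that $\kappa=L_{\boldsymbol\ell}$ is nonzero with positive probability. Choose a nonrandom unit vector $\omega\in\cP_{\ell_3}$ and a number $0<\eta<1$ such that the operator $A=\kappa(\cdot,\cdot,\omega)$ satisfies
\begin{equation}\label{eq:eta}
\Pr(b_0>\eta,\ \|A\|>\eta)>\eta .
\end{equation}
The constants $u$, $\boldsymbol\ell$ and $\eta$ depend only on the model.

\smallskip\noindent\emph{Step 3: bipartite correlation matrices.} Divide $n\ge2$ sites into left and right sites. Give site $i$ a vector $x_i=(x_{ie})_{e\in\mathcal E}$ of nonnegative integers, where $\mathcal E$ is finite. Assume that the vectors of any left site and any right site have at most one common nonzero coordinate. For left $i$ and right $j$ put $B_{ij}=\sum_ex_{ie}x_{je}$. The assumption gives $B_{ij}^k=\sum_ex_{ie}^kx_{je}^k$ for all $k\ge1$. Define
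\[
\Sigma(s)=I+\frac s4\begin{pmatrix}0&B\\B^\top&0\end{pmatrix}.
\]
Take variables $w_e=(w_{ea})_a$ for each $e$, and write $x\circ t=(x^{k_a}t_a)_a$. Put
\[
F_{\rm left}=\prod_{i\ \rm left}F\Big(\sum_ex_{ie}\circ w_e\Big),
\]
and define $F_{\rm right}$ in the same way. With $[\cdot]_q$ denoting the part of weight $q$, we claim that, for $0\le s\|B\|<1$,
\begin{equation}\label{eq:exp}
c_{\Sigma(s)}(u,\ldots,u)=\sum_qa_qs^q,\qquad a_q=\E\big\langle[F_{\rm left}]_q,[F_{\rm right}]_q\big\rangle,\qquad |a_q|\le c_*\|B\|^q,
\end{equation}
where $c_*=c_{J_n}(u,\ldots,u)$.

To see this, condition on $\xi$ in \eqref{eq:diag}, and allow a different function $G_i\in L^2(\gamma)$ at each site. The latent variables on each side are i.i.d. For the coordinate $a$, the cross-covariance between the sides is $s^{k_a}(B_{ij}^{k_a})$. This matrix has norm at most $(s\|B\|)^{k_a}$, since an entrywise power is a submatrix of a Kronecker power. By Mehler's formula, the expectation is a power series in $s$ whose $q$th coefficient is multilinear in the $G_i$ and bounded by $\|B\|^q\prod_i\|G_i\|_2$.

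The proposed expression for this coefficient is also continuous and multilinear. It therefore suffices to compare the two for $G_i(z)=\exp(\langle\theta_i,z\rangle-|\theta_i|^2/2)$, whose series is $\exp\langle\theta_i,t\rangle$. Both power series then sum to $\exp\{\sum_{i,j,a}\theta_{ia}\theta_{ja}(sB_{ij})^{k_a}\}$, with $i$ left and $j$ right. Finally, average over $\xi$ and use $\E\|G_u(\xi,\cdot)\|_2^n\le\E G_u^n=c_*$. This proves \eqref{eq:exp}.

\smallskip\noindent\emph{Step 4: a lattice with positive weight.} Let $p\ge4$ be even. Define a graph $\Gamma$ on $\mathbb Z_{2p}\times\mathbb Z_p$ as follows. Join $(x,y)$ to $(x+1,y)$ by an edge of type 1 if $x$ is even, and of type 2 if $x$ is odd. Join $(x,y)$ to $(x,y+1)$ by an edge of type 3 if $x+y$ is even. This graph is simple, connected and bipartite, with $p^2$ vertices on each side. Each vertex has one edge of each type.

Place $\kappa$ at every vertex and contract along the edges, using $\cP_{\ell_h}$ on edges of type $h$. Call the result $\Theta$. We claim that
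\begin{equation}\label{eq:pos}
\Theta\ge\|A\|^{2p^2}.
\end{equation}
Contracting the horizontal edges of the row $y=0$ gives a Hilbert--Schmidt operator $T$ from its $p$ downward edges to its $p$ upward edges. The next row is its mirror image and gives $T^\top$, and the rows continue to alternate. Hence $\Theta={\rm tr}\{(T^\top T)^{p/2}\}\ge\|T\|^p$. Moreover,
\[
\|T\|\ge\langle T\omega^{\otimes p},\omega^{\otimes p}\rangle={\rm tr}\{(A^\top A)^p\}\ge\|A\|^{2p},
\]
which proves \eqref{eq:pos}.

\smallskip\noindent\emph{Step 5: encoding a graph.} Let $\mathcal G$ be a graph with vertex set $\mathbb Z_p$, and let $i(\mathcal G)$ be its number of independent sets. Adding an isolated vertex doubles this number, so the restriction on $p$ is harmless.

Call the pair of vertices $(2i,y)$, $(2i+1,y)$ the cell $(i,y)$. For a vertex $v$ in this cell, let $\mathcal A_v$ be the set of $(\alpha,\beta)\in\{0,1\}^2$ such that $\alpha=\beta$ if $i=y$, and $(\alpha,\beta)\ne(1,1)$ if $\{i,y\}$ is an edge of $\mathcal G$. A choice $(\alpha,\beta)\in\mathcal A_v$ labels the edges of types 1, 2 and 3 at $v$ by $(\alpha,\beta)$, $\alpha$ and $\beta$, respectively. Choices at all vertices agree on every edge exactly when $\alpha$ is constant along each row of cells and $\beta$ is constant along each column. The diagonal cells identify the row values with the column values. So the number of agreeing systems of choices is $i(\mathcal G)$.

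Let $\mathcal E$ be the set of pairs (edge, label). A vertex $v$ and a choice in $\mathcal A_v$ determine three elements $e_1,e_2,e_3\in\mathcal E$. For $\mathbf j\in\prod_h\{0,\ldots,\ell_h\}$ put
\[
\sigma_{\mathbf j}=\prod_{h=1}^3(-1)^{\ell_h-j_h}\binom{\ell_h}{j_h},\qquad
n_{\mathbf j}(M)=\begin{cases}\sigma_{\mathbf j},&\sigma_{\mathbf j}>0,\\-M\sigma_{\mathbf j},&\sigma_{\mathbf j}<0.\end{cases}
\]
Let $Q=p^2(\ell_1+\ell_2+\ell_3)$ and $M\in\{0,\ldots,2Q\}$. For each $v$, each choice in $\mathcal A_v$ and each $\mathbf j$, create $n_{\mathbf j}(M)$ sites on the side of $v$. Their vector has the entry $j_h$ at $e_h$, $h=1,2,3$, and zeros elsewhere. Add sites with zero vector so that the total number $n=O(p^4)$ does not depend on $M$. The assumption of Step 3 holds because $\Gamma$ is simple.

On $\{b_0>0\}$, with $n_{\rm left}$ left sites,
\begin{equation}\label{eq:left}
F_{\rm left}=b_0^{n_{\rm left}}\exp\Big\{\sum_{v\ \rm left}\ \sum_{\mathcal A_v}\ \sum_{\mathbf q}\Big(\sum_{\mathbf j}n_{\mathbf j}(M)\,j_1^{q_1}j_2^{q_2}j_3^{q_3}\Big)L_{\mathbf q}(w_{e_1},w_{e_2},w_{e_3})\Big\},
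\end{equation}
with $0^0=1$, and similarly on the right. Hence the coefficient $a_Q$ in \eqref{eq:exp} has the form
\[
a_Q(M)=\E\big[b_0^n\,\one\{b_0>0\}\,R(M)\big],
\]
where $R$ is a random polynomial of degree at most $2Q$. By Lagrange interpolation, the same expression at $M=-1$ is integrable and equals
\begin{equation}\label{eq:lag}
a_Q(-1)=\sum_{M=0}^{2Q}(-1)^M\binom{2Q+1}{M+1}a_Q(M).
\end{equation}

At $M=-1$ we have $n_{\mathbf j}=\sigma_{\mathbf j}$, so the sum over $\mathbf j$ in \eqref{eq:left} is a product of finite differences of powers. It vanishes unless $q_h\ge\ell_h$ for all $h$, and it equals $\boldsymbol\ell!=\ell_1!\,\ell_2!\,\ell_3!$ at $\mathbf q=\boldsymbol\ell$.

Expand the two exponentials into products of terms $L_{\mathbf q}$, each attached to a vertex and a choice. A left product and a right product are orthogonal unless they have the same weight in every set of variables $w_e$. Consider a nonorthogonal pair of weight $Q$. If a vertex occurs in one product, all three of its edges carry positive weight, so its three neighbours occur in the other. Since $\Gamma$ is connected, every vertex occurs. Each side has $p^2$ vertices and each term has weight at least $\ell_1+\ell_2+\ell_3$. Therefore every vertex occurs exactly once, with $\mathbf q=\boldsymbol\ell$. The labels must agree on every edge, and the pair then contributes $(\boldsymbol\ell!)^{2p^2}\Theta$. Consequently,
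\begin{equation}\label{eq:count}
a_Q(-1)=i(\mathcal G)\,S,\qquad S=(\boldsymbol\ell!)^{2p^2}\,\E\big[b_0^n\,\one\{b_0>0\}\,\Theta\big]\ge\eta^{\,n+2p^2+1},
\end{equation}
where the inequality follows from \eqref{eq:eta} and \eqref{eq:pos}. The same construction with every $\mathcal A_v=\{(0,0)\}$, and the same $n$, gives $a_Q(-1)=S$.

\smallskip\noindent\emph{Step 6: precision.} Suppose that the copula is tractable. One call to the algorithm gives an upper bound for $c_*$. Since the call takes polynomial time, this bound has polynomially many bits. Also $\|B\|\le\bar\beta=n\max_h\ell_h^2$. If $\delta Q\bar\beta\le1/2$, then \eqref{eq:exp} gives
\[
\Big|\frac1{Q!\,\delta^Q}\sum_{l=0}^Q(-1)^{Q-l}\binom Ql c_{\Sigma(l\delta)}(u,\ldots,u)-a_Q\Big|
\le\sum_{q>Q}c_*(Q\bar\beta)^q\delta^{q-Q}\le2c_*(Q\bar\beta)^{Q+1}\delta .
\]
Take $\delta$ to be a negative power of two with a sufficiently large polynomial exponent. Then each $a_Q(M)$ can be computed within $2^{-N}$ in time polynomial in $p$ and $N$. The coefficients in \eqref{eq:lag} are at most $2^{2Q+1}$, so the same holds for $i(\mathcal G)S$ and for $S$. By the lower bound in \eqref{eq:count} and $i(\mathcal G)\le2^p$, polynomially many bits determine their ratio within $1/3$. Rounding gives $i(\mathcal G)$, so $\FP=\SP$. \qed

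\subsection*{Proof of Theorem \ref{rigid}}

We use two standard facts \cite[Sections 2.7 and 5.4]{Bogachev}. Two Gaussian measures on $\R^{\mathcal I}$ are equivalent or mutually singular (Feldman--H\'ajek). A function in $L^2(\gamma)$ belongs to $\mathbb D^{1,2}$ exactly when, for each $a$, it has a version that is locally absolutely continuous on almost every line in direction $a$, with $\sum_a\|\partial_af\|_2^2<\infty$.

Let $p$ be the density of $f(Z)$, and let $\mu_u$ be the law of $Z$ given $f(Z)=u$. For a given $a$, write $z=(t,y)$ with $t=z_a$, and let $\gamma'$ be the law of $y$ under $\gamma$. Using the version of $f$ for direction $a$, define the measure
\[
\sigma_{a,u}=\int\sum_{t:\,f(t,y)=u}\phi(t)\,\delta_{(t,y)}\ \gamma'(dy).
\]
The one-dimensional area formula gives, for measurable $h\ge0$,
\[
\int h(z,f(z))\,|\partial_af(z)|\,\gamma(dz)=\iint h(z,u)\,\sigma_{a,u}(dz)\,du .
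\]
Disintegrating the left side shows that, for almost every $u$ and all $a$, the measure $\sigma_{a,u}$ is finite and
\begin{equation}\label{eq:coarea}
\sigma_{a,u}=p(u)\,|\partial_af|\,\mu_u .
\end{equation}
Fix such a $u$ for which $\mu_u$ is Gaussian and $E=\{f>u\}$ satisfies $0<\gamma(E)<1$. This covers almost every value of $f(Z)$. We show that $E$ is a half-space up to a null set.

If $\sigma_{a,u}=0$, then $f$ omits the value $u$ on almost every line in direction $a$, so $\one_E$ does not depend on $z_a$. By Kolmogorov's zero--one law this cannot hold for all $a$. Fix $a$ with $\sigma_{a,u}\ne0$, and let $\mu'$ be the $y$-marginal of $\mu_u$. By its definition and by \eqref{eq:coarea}, the $y$-marginal of $\sigma_{a,u}$ is absolutely continuous with respect to both $\gamma'$ and $\mu'$. So these two Gaussian measures are not singular, and hence are equivalent.

The finite measure $\sigma_{a,u}$ is carried by a set that meets each line in direction $a$ in a countable set. By \eqref{eq:coarea}, this set has positive $\mu_u$-measure. Under $\mu_u$ the law of $t$ given $y$ is Gaussian with constant variance, so this variance must be zero. Thus $t$ is the $L^2(\mu_u)$-limit of affine functions of finitely many coordinates of $y$. By equivalence these functions converge in $\gamma'$-probability, and hence, being Gaussian, in $L^2(\gamma')$. We conclude that $\mu_u$ is carried by the zero set of
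\[
\Lambda(z)=\langle e,z\rangle-c,\qquad 0\ne e\in\ell^2(\mathcal I).
\]

By \eqref{eq:coarea}, $\sigma_{a',u}(\Lambda\ne0)=0$ for every $a'$. So on almost every line in each coordinate direction, $f$ takes the value $u$ only where $\Lambda=0$. Therefore $\one_E$ is constant on each interval of such a line on which $\Lambda\ne0$.

For $\epsilon>0$, let $\chi$ be smooth, bounded and with bounded derivative, zero on $(-\infty,\epsilon]$ and positive on $(\epsilon,\infty)$. Then $\chi(\Lambda)\one_E$ is locally absolutely continuous on almost every coordinate line, with partial derivatives $e_{a'}\chi'(\Lambda)\one_E$. So it belongs to $\mathbb D^{1,2}$ and its gradient is parallel to $e$. It is therefore almost surely equal to a continuous function of $\Lambda$. Dividing by $\chi(\Lambda)$ shows that $\one_E$ is almost surely constant on $\{\Lambda>\epsilon\}$, and hence on $\{\Lambda>0\}$. The same holds on $\{\Lambda<0\}$, so $E$ is a half-space.

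The half-spaces obtained for different $u$ are nested up to null sets, so they have the same unit inner normal, which we again call $e$. Let $F_0$ be the cdf of $f(Z)$. Comparing measures gives $\{f>u\}=\{\Phi(\langle e,z\rangle)>F_0(u)\}$ up to a null set, for almost every value $u$ of $f(Z)$. Hence $F_0(f(Z))=\Phi(\langle e,Z\rangle)$ almost surely. Since $F_0$ is continuous, $g=F_0^{-1}\circ\Phi$ is strictly increasing, and $f(Z)=g(\langle e,Z\rangle)$ almost surely. \qed

\subsection*{Proof of Theorem \ref{main}}

Take a representation from Theorem~\ref{rep}, and put $f_\xi(z)=\E(U\mid\xi,Z=z)$. For two sites with correlation $\rho$,
\begin{equation}\label{eq:vario}
\tfrac12\E(U_1-U_2)^2=\E\,{\rm var}(U\mid\xi,Z)+\sum_{q\ge1}(1-\rho^q)\,\E\|\Pi_qf_\xi\|_2^2 .
\end{equation}
Divide by $1-\rho$ and let $\rho\uparrow1$. Smoothness gives $U=f_\xi(Z)$ almost surely and $\sum_qq\,\E\|\Pi_qf_\xi\|_2^2<\infty$. The degree of a Hermite polynomial is at most its weight, so $f_\xi\in\mathbb D^{1,2}$ almost surely.

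By Theorem~\ref{hard}, $f_\xi$ satisfies the remaining hypotheses of Theorem~\ref{rigid} for almost every $\xi$. Hence $f_\xi(z)=g_\xi(\langle e_\xi,z\rangle)$. If $F_\xi$ is the cdf of $U$ given $\xi$, then $g_\xi=F_\xi^{-1}\circ\Phi$ and $e_{\xi,a}=\E\{Z_a\Phi^{-1}(F_\xi(U))\mid\xi\}$, so both are measurable in $\xi$. Given $\xi$, the variables $X_i=\langle e_\xi,Z_i\rangle$ are Gaussian with correlation matrix $\psi_\xi[\Sigma]$, where $\psi_\xi(\rho)=\sum_ae_{\xi,a}^2\rho^{k_a}$. This proves (i).

Now assume mixing. Taking $\Sigma=I$ gives $\E F_\xi(u)=u$ and $\E F_\xi(u)^2=u^2$. So $F_\xi$ is almost surely the uniform cdf, and $X_i=\Phi^{-1}(U_i)$. Next take $\Sigma$ with two $2\times2$ diagonal blocks, each with correlation $\rho$. Then
\[
\E\{\psi_\xi(\rho)^2\}=\E(X_1X_2X_3X_4)=\E(X_1X_2)\,\E(X_3X_4)=\{\E\psi_\xi(\rho)\}^2 .
\]
Thus $\psi_\xi$ is almost surely constant in $\xi$, which proves (ii). \qed

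\subsection*{Proof of Corollary \ref{models}}

Each model has the form \eqref{eq:rep}, and so is consistent and weakly continuous in $\Sigma$. By Theorem~\ref{hard}, it suffices to check that its densities are continuous and that its conditional law is not almost surely Gaussian.

For the Clayton random field, use polar coordinates in $\R^\nu\times\R^2$, so that $U=\cos^\nu\vartheta$ with $0<\vartheta<\pi/2$. The joint density of the angles $\vartheta_i$ is an integral of a Gaussian density, times continuous Jacobians, over radii and spheres. It is continuous by dominated convergence. Given $U$, the support of $(Z_1,\ldots,Z_{\nu+2})$ is a cone that is not an affine subspace, so its law is not Gaussian.

For the chi-squared copula, the density is a finite sum of continuous terms, and $Z_1$ takes exactly two values given $U$.

The H\"usler--Reiss cdf is built from normal cdfs with nonsingular covariance matrices \cite{HR}, so it is infinitely differentiable on $(0,1)^n$. Given $(\xi,U)$, the variable $Z_1$ is bounded above. If it were Gaussian, it would be a function of $(\xi,U)$. But on the event that the maximum is attained at $j=2$, its conditional law has no atoms. \qed

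\subsection*{Proof of Theorem \ref{stop}}

Let $q_0$ be the density of $V$ when the drift is zero. For $v>\lambda+\Delta$ it equals $\phi_1(v-\Delta;T_0)$. For $\lambda<v<\lambda+\Delta$, with $\delta=t(v)-T_0$, the first-passage formula gives
\[
q_0(v)=\int_0^\infty\phi_1(\lambda-x;T_0)\,\frac{x}{(2\pi\delta^3)^{1/2}}\,e^{-x^2/(2\delta)}\,dx ,
\]
which is bounded away from zero. For $v<\lambda$, $q_0(v)=\phi_1(v;T_1)\pi(v)$, where $\pi(v)$ is the probability that a Brownian bridge from $(0,0)$ to $(T_1,v)$ stays below $\lambda$ on $[T_0,T_1]$. Explicitly,
\[
\pi(v)=\E\big[\one\{X<\lambda\}\{1-e^{-2(\lambda-X)(\lambda-v)/\Delta}\}\big],\qquad X\sim\mathcal N(vT_0/T_1,\,T_0\Delta/T_1).
\]
So $\pi$ is decreasing, and $c\min(1,\lambda-v)\le\pi(v)\le1$ for some $c>0$.

By Girsanov's theorem at the bounded stopping time $\tau$, the density of $V$ given $Z=z$ is
\[
q_0(v)\exp(yz-tz^2/2)=q_1(v)\,\phi_1(y/t-z;1/t),
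\]
where $(y,t)=(y(v),t(v))$ and $q_1$ does not depend on $z$. Multiply over the sites, integrate against $\mathcal N(0,\Sigma)$ and divide by the marginal densities. This gives \eqref{eq:dens}. As a function of the latent field, the likelihood is that of observations $\zeta_i$ with independent Gaussian errors of variances $1/t_i$. This gives the kriging formulas in (i). The density \eqref{eq:dens} is continuous in $(\Sigma,\mathbf u)$ and factorizes over diagonal blocks, and consistency is clear from the construction. So we have a mixing spatial copula.

In (ii), the first case holds because $V>v$ exactly when $Y_{T_0}>y$. In the second case, $V\le v$ means, up to a null set, that $Y$ stays below $\lambda$ on $[T_0,t)$ and $Y_t\le y$. The law of $Y$ on $[0,t]$ has density
\[
h(Y_t,t)=(1+t)^{-1/2}\exp[Y_t^2/\{2(1+t)\}]
\]
with respect to Wiener measure. Under Wiener measure, reflect the path in the level $\lambda$ up to the first time after $T_0$ at which it hits $\lambda$. This maps the paths with $Y_{T_0}<\lambda$ that hit $\lambda$ by time $t$ and end below $y$ onto the paths that start at $2\lambda$, exceed $\lambda$ at $T_0$ and end below $y$. It preserves the endpoint. Wiener measure started at $2\lambda$ and weighted by $h$ is $e^{2\lambda^2}$ times the law of $2\lambda(1+t)+Y_t$. Subtracting these paths gives the stated formula.

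For (iii), note that the values of $Y_{T_j}$ at two sites have correlation $\theta_j\rho$. For a standard bivariate normal vector with correlation $r$, the logarithm of the probability that both coordinates exceed $x$ is asymptotic to $-x^2/(1+r)$. Above $\lambda+\Delta$ we have $V=Y_{T_0}+\Delta$, which gives the upper tail. Below $\lambda-1$, the univariate and bivariate densities of $V$ are those of $Y_{T_1}$ multiplied by factors $\pi(v_i)\in[c,1]$. This gives the lower tail.

It remains to check tractability. The bounds on $q_0$ show that the density of $V$ is at least $c'\min(1,|v-\lambda|)e^{-Cv^2}$, for positive constants $c'$ and $C$. Also $|\Psi^{-1}(u)|$ is polynomially bounded in the bit length of $u$, since $V$ has Gaussian tails. A bivariate normal probability is the integral of $\phi(x)$ times $\Phi$ of an affine function of $x$. It can be computed to $N$ bits in polynomial time by truncating the range, separating the parts where the second factor is within $2^{-N}$ of $0$ or $1$, and integrating power series. So bisection computes $\Psi^{-1}(u_i)$ in polynomial time. Finally, \eqref{eq:dens} requires only linear algebra and elementary functions, with $\Sigma+D\succeq I/T_1$. \qed

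\subsection*{Proof of Corollary \ref{four}}

A Gaussian copula is reflection symmetric, so the first assertion follows from Theorem~\ref{main}(ii).

The Gaussian copula is mixing, smooth and tractable. The stopped random field is asymmetric, mixing and tractable.

The Clayton random field is mixing, and it is asymmetric for $\nu\ne2$ \cite{BAC}. It is smooth by \eqref{eq:vario}, because $z\mapsto\cos^\nu\vartheta$ has gradient at most $\nu/|z|$, which is square integrable under the Gaussian law in dimension $\nu+2\ge3$.

Finally, take the copula of $(X_i+\xi)$, where $X\sim\mathcal N(0,\Sigma)$ and $\xi$ is an independent Bernoulli variable with mean $1/3$. It is smooth because the marginal cdf is Lipschitz. It is tractable because the joint and marginal densities are sums of two Gaussian densities. For $\Sigma=I$ it is a mixture of two i.i.d.\ laws, in which the stochastically larger law has weight $1/3$. After reflection the larger law has weight $2/3$. By the uniqueness in de Finetti's theorem, the copula is asymmetric. \qed

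\end{document}
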